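\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{gthm}{The $g$-theorem}

\newcommand{\C}{{\mathcal C}}

\title{A $g$-theorem with bounded error for centrally symmetric simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $g$-theorem describes the face numbers of simplicial spheres. We prove that for centrally symmetric spheres the same description holds, together with a parity condition, up to an additive error in the roots $(k!\,g_k)^{1/k}$ that depends only on the dimension. Thus parity is asymptotically the only constraint that central symmetry places on the face numbers of a sphere. For spheres of dimensions three and four we give an exact characterization.
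\end{abstract}

\section{Introduction}

The face numbers of a simplicial $(d-1)$-sphere are encoded by its \emph{$g$-vector} $(g_1,\ldots,g_m)$, where $m:=\lfloor d/2\rfloor$. This paper asks which $g$-vectors occur for \emph{centrally symmetric} (\emph{cs}) spheres. We determine them up to a bounded error in every dimension, and exactly when $d=4$ or $d=5$. Our model is the following theorem.

\begin{gthm}
An integer vector $(g_1,\ldots,g_m)$ is the $g$-vector of a simplicial $(d-1)$-sphere if and only if $(1,g_1,\ldots,g_m)$ is an $M$-sequence.
\end{gthm}

Sufficiency is due to Billera and Lee \cite{BL}. Necessity was proved for polytopes by Stanley \cite{Stanley-g}, and for spheres by Adiprasito \cite{Adiprasito} and by Papadakis and Petrotou \cite{PP}; see also \cite{KX}.

In the cs case, no characterization seems even to have been conjectured; see \cite{Novik} for a survey. The known results concern the two extremes. At the lower end is the cross-polytope $\C^*_d$, whose $g$-numbers are
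\[
c_k:=\binom{d}{k}-\binom{d}{k-1}.
\]
Stanley \cite{Stanley-cs} proved that cs simplicial polytopes satisfy $g_k\geq c_k$. Cruickshank, Jackson, and Tanigawa \cite{CJT} extended the case $k=2$ to cs spheres using the rigidity of symmetric frameworks. At the upper end, Jockusch \cite{Jockusch} (for $d=4$) and Novik and Zheng \cite{NZ} (for all $d$) constructed cs spheres with arbitrarily many vertices in which any $m$ vertices, no two of them antipodal, form a face.

Our aim is to describe the region between these extremes. The obvious approach is to attach two antipodal copies of a Billera--Lee sphere to a cross-polytope. It misses a positive proportion of the region: the resulting spheres have, asymptotically, at most half of the possible edges.

The answer is simplest in terms of the \emph{roots}
\[
\rho_k:=(k!\,g_k)^{1/k}\quad (1\leq k\leq m),\qquad \rho_{m+1}:=0.
\]
Up to additive constants, the $g$-theorem says that the roots decrease (see Lemma \ref{lem:roots}). We show that the same is true of cs spheres, once parity is taken into account.

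\begin{theorem}\label{thm:main}
For every $d\geq 4$ there is a constant $C=C(d)$ such that the following holds for every vector $g=(g_1,\ldots,g_m)$ of nonnegative integers.
\begin{enumerate}
\item If $g$ is the $g$-vector of a cs simplicial $(d-1)$-sphere, then
\[
g_k\equiv c_k \pmod 2\quad\text{and}\quad \rho_k\geq \rho_{k+1}-(k+1)\qquad\text{for all } 1\leq k\leq m.
\]
\item Conversely, $g$ is the $g$-vector of a cs PL $(d-1)$-sphere whenever
\[
g_k\equiv c_k \pmod 2\quad\text{and}\quad \rho_k\geq \rho_{k+1}+C\qquad\text{for all } 1\leq k\leq m.
\]
\end{enumerate}
\end{theorem}

The first part is a quick consequence of the $g$-theorem, so the content lies in the second. For $d\geq 6$ we do not obtain a complete characterization: the vectors that satisfy the first set of conditions but not the second are in general left undecided. These form a vanishing proportion of all vectors, which gives the following result.

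\begin{corollary}\label{cor:density}
Fix $d\geq 4$ and let $N\to\infty$ through even values. Among the $f$-vectors of simplicial $(d-1)$-spheres with $N$ vertices, the proportion that belong to cs spheres tends to $2^{1-m}$. Among the latter, the proportion that belong to no cs polytope stays bounded away from zero.
\end{corollary}

The second assertion has no counterpart without symmetry, where simplicial spheres and simplicial polytopes have the same $f$-vectors. For vertices and edges, our construction meets the known bounds with no error.

\begin{theorem}\label{thm:edges}
Let $d\geq 4$. There is a cs simplicial $(d-1)$-sphere with $2n$ vertices and $f_1$ edges if and only if $n\geq d$, $f_1$ is even, and
\[
2d(n-1)\leq f_1\leq 2n(n-1).
\]
As $m=2$ for $d\in\{4,5\}$, this characterizes the $f$-vectors of cs simplicial spheres of dimensions three and four.
\end{theorem}

We start from the cross-polytope and repeatedly replace two antipodal balls by the cones over their boundaries. For coarse control we use the balls of Novik and Zheng, lowering their neighborliness as the construction proceeds. This brings each root to within a constant of its target. For fine control we show that the construction leaves behind large joins of paths, which later steps never touch. Coning over partial shellings of boundedly many of these joins, in the spirit of Billera and Lee, corrects the $g$-numbers exactly.

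Section 2 collects definitions and recalls the construction of Novik and Zheng. Section 3 computes the effect of symmetric coning. In Section 4 we state our main technical result, Theorem \ref{thm:tech}, and derive the three results above from it. Sections 5 and 6 are devoted to its proof, and Section 7 lists some questions that remain.

\section{Preliminaries}

\subsection{Simplicial complexes}

All complexes are finite, and $*$ denotes the join. We identify a set with the simplex it spans. If $\Gamma\subseteq\Delta$ are pure complexes of the same dimension, then $\Delta\setminus\Gamma$ is the complex generated by the facets of $\Delta$ that are not in $\Gamma$.

By a \emph{ball} we mean a PL simplicial ball. The \emph{boundary} $\partial B$ of a ball $B$ is generated by the ridges that lie in exactly one facet, and the faces not in $\partial B$ are \emph{interior}. An $e$-ball is \emph{$i$-stacked} if all its interior faces have dimension at least $e-i$. We use the standard fact that a shellable complex, in which every ridge lies in at most two facets and some ridge lies in only one, is a ball.

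A complex is \emph{cs} if it carries a simplicial involution $\sigma\mapsto-\sigma$ that fixes no nonempty face. The boundary of the cross-polytope, $\partial\C^*_n$, consists of the subsets of $V_n:=\{\pm1,\ldots,\pm n\}$ that contain no antipodal pair. A subcomplex of $\partial\C^*_n$ is \emph{cs-$i$-neighborly} if it contains all faces of $\partial\C^*_n$ with at most $i$ vertices. We say that a face \emph{has the label} $a>0$ if it contains $a$ or $-a$.

\subsection{Face numbers}

For a collection $X$ of sets of size at most $d$, let
\[
H(X):=\sum_{\sigma\in X}t^{|\sigma|}(1-t)^{d-|\sigma|}.
\]
If $\Delta$ is a $(d-1)$-dimensional complex, then $h_k(\Delta)$ is the coefficient of $t^k$ in $H(\Delta)$, and $g_k(\Delta)$ is the coefficient of $t^k$ in $(1-t)H(\Delta)$. In particular, $g_1=f_0-d-1$ and $g_2=f_1-df_0+\binom{d+1}{2}$. In a shelling of $\Delta$, the number $h_k(\Delta)$ counts the facets whose minimal new face has $k$ vertices. If $B^\circ$ is the set of interior faces of a $(d-1)$-ball $B$, then the Dehn--Sommerville relations for balls read
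\begin{equation}\label{eq:DS}
H(B^\circ)=\sum_{j=0}^d h_j(B)\,t^{d-j}.
\end{equation}
Hence an $i$-stacked ball has $h_j=0$ for all $j>i$.

A sequence $(1,g_1,\ldots,g_m)$ of nonnegative integers is an \emph{$M$-sequence} if $g_{k+1}\leq g_k^{\langle k\rangle}$ for $1\leq k<m$. We only need to know that Macaulay's function $a\mapsto a^{\langle k\rangle}$ is nondecreasing and sends $\binom{x+k-1}{k}$ to $\binom{x+k}{k+1}$ for every integer $x\geq 0$.

\begin{lemma}\label{lem:roots}
Let $g_1,\ldots,g_m$ be nonnegative integers. If $(1,g_1,\ldots,g_m)$ is an $M$-sequence, then $\rho_k\geq\rho_{k+1}-(k+1)$ for all $k$. If $\rho_k\geq\rho_{k+1}+k$ for all $k<m$, then it is an $M$-sequence.
\end{lemma}

\begin{proof}
Fix $k<m$, and let $x\geq 0$ be the integer with $\binom{x+k-1}{k}\leq g_k<\binom{x+k}{k}$. Then $x\leq\rho_k<x+k$, and
\[
\frac{x^{k+1}}{(k+1)!}\leq\binom{x+k}{k+1}\leq g_k^{\langle k\rangle}\leq\binom{x+k+1}{k+1}\leq\frac{(x+k+1)^{k+1}}{(k+1)!}.
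\]
Both statements follow.
\end{proof}

For integers $n\geq d$, define $\eta_k(n)$ and $\gamma_k(n)$ by
\[
\sum_{k\geq0}\eta_k(n)t^k=\frac{(1+t)^n}{(1-t)^{n-d}},\qquad
\sum_{k\geq0}\gamma_k(n)t^k=\frac{(1+t)^n}{(1-t)^{n-d-1}}.
\]
The first series equals $\sum_j 2^j\binom{n}{j}t^j(1-t)^{d-j}$. Therefore a cs-$i$-neighborly $(d-1)$-dimensional subcomplex of $\partial\C^*_n$ has $h_k=\eta_k(n)$ for $k\leq i$. Furthermore, for $1\leq k\leq m$,
\begin{equation}\label{eq:gamma}
\gamma_k(d)=c_k,\qquad \gamma_k(n+1)-\gamma_k(n)=2\eta_{k-1}(n),
\end{equation}
\begin{equation}\label{eq:eta}
0<\eta_{k-1}(n)\leq(2n)^{k-1}.
\end{equation}
The upper bound in \eqref{eq:eta} comes from a coefficientwise comparison with $(1-t)^{-2n}$. Finally, $\gamma_k(n)$ is a polynomial in $n$ with leading term $(2n)^k/k!$.

\subsection{The balls of Novik and Zheng}

Novik and Zheng \cite[Section 3]{NZ} define $e$-dimensional subcomplexes $\Delta^e_n$ and $B^{e,i}_n$ of $\partial\C^*_n$, for $e\geq1$, $n\geq e+1$, and $i\leq\lceil e/2\rceil$, by a joint recursion. For $i<0$ the complex $B^{e,i}_n$ is void. The complex $\Delta^1_n$ is the cycle $(1,2,\ldots,n,-1,-2,\ldots,-n)$, and $B^{1,0}_n$ is its edge $\{-1,n\}$. Next,
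\begin{align}
B^{2i-1,i}_n&:=\Delta^{2i-1}_n\setminus B^{2i-1,i-1}_n\qquad (i\geq 1),\label{eq:odd}\\
B^{e,i}_n&:=\bigl(B^{e-1,i}_{n-1}*\{n\}\bigr)\cup\bigl((-B^{e-1,i-1}_{n-1})*\{-n\}\bigr),\label{eq:rec}
\end{align}
where \eqref{eq:rec} applies for $e\geq2$ and $0\leq i\leq\lfloor e/2\rfloor$. For $e\geq 2$, one sets $\Delta^e_{e+1}:=\partial\C^*_{e+1}$. One then obtains $\Delta^e_{n+1}$ from $\Delta^e_n$ by replacing its subcomplexes $B=B^{e,\lceil e/2\rceil-1}_n$ and $-B$ with $\partial B*\{n+1\}$ and its antipode.

We use the following results from the same section of \cite{NZ}.

\begin{theorem}[Novik--Zheng]\label{thm:NZ}
The above complexes are well defined. Moreover, for $e\geq 2$, $n\geq e+1$, and $0\leq i\leq\lfloor e/2\rfloor$:
\begin{enumerate}
\item $B^{e,i}_n$ is an $i$-stacked, cs-$i$-neighborly $e$-ball in $\partial\C^*_n$ that shares no facet with $-B^{e,i}_n$;
\item $B^{e-1,j}_n\subseteq\partial B^{e,i}_n$ for all $j\leq i$.
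\end{enumerate}
\end{theorem}

In particular, for $0\leq i\leq m-1$,
\begin{equation}\label{eq:hB}
h_j(B^{d-1,i}_n)=\begin{cases}\eta_j(n)&\text{if } j\leq i,\\ 0&\text{if } j>i.\end{cases}
\end{equation}

\section{Symmetric coning}

Let $\Delta$ be a cs PL $(d-1)$-sphere, and let $B\subseteq\Delta$ be a $(d-1)$-ball that shares no facet with $-B$. \emph{Symmetric coning at $B$} replaces $B$ with $\partial B*\{v\}$ and $-B$ with $\partial(-B)*\{-v\}$, where $\pm v$ are new vertices.

Every facet of $\Delta$ that contains an interior face of $B$ belongs to $B$. Hence the two replacements do not interfere, and the result is a cs PL sphere. For the same reason, any $(d-1)$-ball of $\Delta$ that shares no facet with $B$ or $-B$ remains a subcomplex.

\begin{lemma}\label{lem:coning}
If $h_j(B)=0$ for all $j\geq m$, then symmetric coning at $B$ increases $g_k$ by $2h_{k-1}(B)$ for each $1\leq k\leq m$.
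\end{lemma}

\begin{proof}
Replacing $B$ deletes the faces in $B^\circ$ and adds the faces $\sigma\cup\{v\}$ with $\sigma\in\partial B$. This changes $(1-t)H(\Delta)$ by
\[
t\bigl(H(B)-H(B^\circ)\bigr)-(1-t)H(B^\circ)=tH(B)-H(B^\circ).
\]
By \eqref{eq:DS}, $H(B^\circ)$ is divisible by $t^{d-m+1}$, and $d-m+1>m$. Replacing $-B$ has the same effect.
\end{proof}

For $i,L\geq1$, an \emph{$(i,L)$-grid} is a $(d-1)$-dimensional complex of the form $\tau*P_1*\cdots*P_i$, where $\tau$ is a simplex and each $P_j$ is a path with $L$ edges. Grids allow us to adjust a $g$-number in the smallest possible steps.

\begin{lemma}\label{lem:grid}
For every integer $0\leq a\leq(L-1)^i$, an $(i,L)$-grid contains a $(d-1)$-ball $D=D(i,L,a)$ whose $h$-vector depends only on $(i,L,a)$ and satisfies
\[
h_i(D)=a,\qquad h_j(D)=0\ \text{ for } j>i,\qquad 0\leq h_j(D)\leq 2^iL^j\ \text{ for } j<i.
\]
\end{lemma}

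\begin{proof}
Write $P_j=(p_{j,0},\ldots,p_{j,L})$. The facets of the grid are
\[
F_r=\tau\cup\bigcup_{j=1}^i\{p_{j,r_j},p_{j,r_j+1}\},\qquad r\in\{0,\ldots,L-1\}^i.
\]
Order them lexicographically, and put $N_r:=\{p_{j,r_j+1} : r_j>0\}$. A face of $F_r$ that misses some $p_{j,r_j+1}\in N_r$ lies in the earlier facet obtained by lowering $r_j$ by one. On the other hand, a facet $F_{r'}$ containing $N_r$ has $r'_j\geq r_j$ for all $j$. So this order is a shelling, and $N_r$ is the minimal new face of $F_r$.

Consequently, every nonempty initial segment generates a ball with $0\leq h_j\leq\binom{i}{j}(L-1)^j$. Along the shelling, $h_i$ grows from $0$ to $(L-1)^i$ in steps of at most one. Let $D$ be generated by the shortest nonempty initial segment with $h_i=a$.
\end{proof}

\section{Proof of the main results}

The proofs rest on the following theorem, which is established in Sections \ref{sec:paths} and \ref{sec:complete}.

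\begin{theorem}\label{thm:tech}
Let $d\geq4$, and let $n_1\geq\cdots\geq n_m\geq n_{m+1}:=d$ be integers. There is a cs PL $(d-1)$-sphere $\Sigma\subseteq\partial\C^*_{n_1}$ with the following properties.
\begin{enumerate}
\item $g_k(\Sigma)=\gamma_k(n_k)$ for $1\leq k\leq m$.
\item Let $2\leq k\leq m$, $n_{k+1}\leq s<n_k$, and $L\geq1$ satisfy $s\geq d+2(k-1)L$. Then $\Sigma$ contains a $(k-1,L)$-grid $R_s$ in which every facet consists of positive vertices and has $s+1$ as its largest vertex.
\item If $n_1=n_2$, then $\Sigma$ contains $B^{d-1,1}_{n_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The nonempty faces of a cs sphere $\Delta$ come in pairs. Hence $H(\Delta)\equiv(1-t)^d\equiv(1+t)^d\pmod 2$, and so $g_k\equiv c_k\pmod 2$. The inequalities of part 1 follow from the $g$-theorem and Lemma \ref{lem:roots}.

We turn to part 2, and begin by fixing the constants. Put
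\[
q:=(32d)^{m-1},\qquad A:=2^m mq.
\]
There is a constant $K=K(d)>0$ with the following property for all $1\leq k\leq m$.
\begin{itemize}
\item[$(*)$] If $\rho\geq K$ and $\rho^k/k!-A\rho^{k-1}\leq g'\leq\rho^k/k!$, then there is an integer $n\geq d$ with $\gamma_k(n)\leq g'<\gamma_k(n+1)$ and $|2n-\rho|\leq K$.
\end{itemize}
Indeed, $\gamma_k$ is strictly increasing, $(k!\,\gamma_k(n))^{1/k}=2n+O(1)$, and $(k!\,g')^{1/k}=\rho+O(1)$ for large $\rho$, with implied constants depending only on $d$. Set $C:=2K+4q$, and let $g$ satisfy the conditions of part 2. Note that $\rho_1\geq\cdots\geq\rho_m\geq C$.

By descending induction on $k$, we choose an integer $n_k\geq d$ with $|2n_k-\rho_k|\leq K$. For $k\geq2$ we also choose $q$ balls
\[
D_{k,\ell}=D(k-1,L_k,a_{k,\ell})\quad(1\leq\ell\leq q),\qquad\text{where } L_k:=\lfloor n_k/(8d)\rfloor .
\]
For now these are abstract balls, as in Lemma \ref{lem:grid}. The bound on $n_k$ gives $64d\leq 2q\leq n_k\leq\rho_k$, and hence
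\begin{equation}\label{eq:L}
\frac{n_k}{16d}\leq L_k-1<L_k\leq\rho_k .
\end{equation}

Suppose that the choices have been made for all $j>k$, and let
\[
g'_k:=g_k-2\sum_{j=k+1}^m\sum_{\ell=1}^q h_{k-1}(D_{j,\ell}).
\]
By Lemma \ref{lem:grid} and \eqref{eq:L}, each summand lies between $0$ and $2^{m-1}\rho_j^{k-1}\leq 2^{m-1}\rho_k^{k-1}$. Thus $g_k-A\rho_k^{k-1}\leq g'_k\leq g_k$. Let $n_k$ be the integer given by $(*)$ for $\rho=\rho_k$ and $g'=g'_k$.

Both $g'_k$ and $\gamma_k(n_k)$ have the parity of $c_k$. So $b_k:=(g'_k-\gamma_k(n_k))/2$ is an integer, and $0\leq b_k<\eta_{k-1}(n_k)$ by \eqref{eq:gamma}. For $k=1$ this forces $b_1=0$. For $k\geq2$, the estimates \eqref{eq:eta} and \eqref{eq:L} give
\[
b_k\leq(2n_k)^{k-1}\leq(32d)^{k-1}(L_k-1)^{k-1}\leq q\,(L_k-1)^{k-1}.
\]
We may therefore write $b_k=a_{k,1}+\cdots+a_{k,q}$ with integers $0\leq a_{k,\ell}\leq(L_k-1)^{k-1}$. This completes the choices.

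For $k<m$ we have $2n_k-2n_{k+1}\geq C-2K=4q$, and also $n_m\geq2q\geq d+q$. So $n_k\geq n_{k+1}+q$ for all $1\leq k\leq m$, and Theorem \ref{thm:tech} provides a sphere $\Sigma$. For $k\geq 2$ and $1\leq\ell\leq q$, the number $s=n_k-\ell$ satisfies $n_{k+1}\leq s<n_k$ and
\[
s\geq \frac{n_k}{2}\geq d+\frac{n_k}{8}\geq d+2(k-1)L_k.
\]
Hence $\Sigma$ contains a $(k-1,L_k)$-grid $R_s$, and we realize $D_{k,\ell}$ inside it.

Distinct pairs $(k,\ell)$ give distinct values of $s$. It follows that no two of the balls $\pm D_{k,\ell}$ share a facet, so we can perform symmetric coning at each $D_{k,\ell}$ in turn. Let $\Delta$ be the resulting sphere. Since $h_{k-1}(D_{j,\ell})=0$ for $j<k$, Lemma \ref{lem:coning} yields
\[
g_k(\Delta)=\gamma_k(n_k)+2b_k+2\sum_{j=k+1}^m\sum_{\ell=1}^q h_{k-1}(D_{j,\ell})=g_k
\]
for every $1\leq k\leq m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
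The $f$-vector and the $g$-vector of a sphere determine each other. Here $g_1=N-d-1$ is fixed and has the parity of $c_1$. Rescale the other coordinates by $u_k:=k!\,g_k/g_1^k=(\rho_k/\rho_1)^k$, and consider
\[
\Omega:=\bigl\{(u_2,\ldots,u_m)\in\mathbb{R}_{\geq0}^{m-1} : 1\geq u_2^{1/2}\geq\cdots\geq u_m^{1/m}\bigr\}.
\]
This compact set has positive volume, and its boundary has measure zero.

Fix a neighborhood $\Omega^+$ of $\Omega$ and a compact subset $\Omega^-$ of its interior, and let $N$ be large. By Lemma \ref{lem:roots}, the $g$-vector of every sphere with $N$ vertices is mapped into $\Omega^+$. Every integer vector mapped into $\Omega^-$ has $\rho_k-\rho_{k+1}\geq\max\{C,m\}$ for all $k$. By Lemma \ref{lem:roots} it is the $g$-vector of a sphere. By Theorem \ref{thm:main} it is the $g$-vector of a cs sphere exactly when $g_2,\ldots,g_m$ have the prescribed parities. Counting lattice points, and letting $\Omega^\pm$ approach $\Omega$, gives the limit $2^{1-m}$.

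Barvinok and Novik \cite{BN} proved that a cs $d$-polytope with $N$ vertices has at most $(1-2^{-d})N^2/2$ edges. Such a polytope thus has $u_2\leq1-2^{-d}+o(1)$. The second assertion follows, since the part of $\Omega$ with $u_2>1-2^{-d}$ has positive volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
In terms of $g_2$, the conditions on $f_1$ say that $g_2\equiv c_2\pmod 2$ and $c_2\leq g_2\leq\gamma_2(n)$. In a cs sphere, a facet is disjoint from its antipode, edges come in pairs, and antipodal vertices are not adjacent. This shows that all the conditions are necessary except for $g_2\geq c_2$, which is the theorem of \cite{CJT}.

For sufficiency, the case $g_2=\gamma_2(n)$ follows from Theorem \ref{thm:tech}(1). Otherwise choose $d\leq p<n$ with $\gamma_2(p)\leq g_2<\gamma_2(p+1)$. By \eqref{eq:gamma},
\[
g_2=\gamma_2(p)+2a\quad\text{with}\quad 0\leq a<\eta_1(p)=2p-d.
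\]
Apply Theorem \ref{thm:tech} with $n_1=n_2=p$ and $n_k=d$ for $k>2$. The resulting sphere contains $B=B^{d-1,1}_p$, which by \eqref{eq:hB} has $2p$ vertices and $2p-d+1$ facets.

Order the facets of $B$ so that each one after the first shares a ridge with an earlier one. Each of these facets brings at most one new vertex, and the count shows that each brings exactly one. So the order is a shelling, and the first $a+1$ facets generate a ball with $h$-vector $(1,a,0,\ldots,0)$. Symmetric coning at this ball gives a cs sphere with $2p+2$ vertices and the required $g_2$. Finally, perform symmetric coning at a single facet $n-p-1$ times. By Lemma \ref{lem:coning}, this does not change $g_2$.
\end{proof}

\section{Finding joins of paths in $B^{e,i}_n$}\label{sec:paths}

In this section we locate large joins of paths in the balls $B^{e,i}_n$. To certify that a facet does not belong to one of these balls, we look at its labels.

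\begin{lemma}\label{lem:labels}
Let $0\leq i\leq\lceil e/2\rceil$, and let $F$ be a facet of $B^{e,i}_n$ or of $-B^{e,i}_n$.
\begin{enumerate}
\item $F$ has every label $a$ with $n-e+2i<a\leq n$.
\item If $e\geq3$ and $2i\leq e-1$, then $F$ has the labels $n$ and $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is vacuous if $2i\geq e$, and it is clear for $(e,i)=(1,0)$. Otherwise \eqref{eq:rec} applies. Then $F$ has the label $n$, and the rest of $F$ is, up to sign, a facet of $B^{e-1,i}_{n-1}$ or of $B^{e-1,i-1}_{n-1}$. In both cases, induction on $e$ supplies all labels $a$ with $n-e+2i<a\leq n-1$. Under the assumptions of part 2, the recursion \eqref{eq:rec} can be applied twice, which gives the labels $n$ and $n-1$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $1\leq i\leq\lfloor e/2\rfloor$ and $n\geq e+1$. A facet $F$ of $B^{e-1,i}_{n-1}$ that is not in $-B^{e-1,i-1}_{n-1}$ belongs to $\partial B^{e,i}_n$.
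\end{lemma}

\begin{proof}
By \eqref{eq:rec}, the only facet of $B^{e,i}_n$ containing $F$ is $F\cup\{n\}$.
\end{proof}

Call a set of positive integers \emph{$i$-admissible} if it has the form
\[
\{a_1,a_1+1\}\cup\{a_2,a_2+2\}\cup\cdots\cup\{a_i,a_i+2\},
\]
where each $a_j$ with $j\geq2$ exceeds the larger element of the preceding pair by at least $2$. Facets of this shape appear in Novik and Zheng's later study of their spheres \cite{NZ2}. We give a direct proof of the statement we need.

\begin{lemma}\label{lem:admissible}
Every $i$-admissible set $F$ with $\max F<n$ is a facet of $B^{2i-1,i}_n$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$, the set $F$ is an edge of $\Delta^1_n$ other than $\{-1,n\}$, as required.

Let $i\geq2$, and write $F=\sigma\cup\{a,a+2\}$, where $\sigma$ is $(i-1)$-admissible and $\max\sigma\leq a-2$. In particular, $a\geq2i$. By induction, $\sigma$ is a facet of $B^{2i-3,i-1}_{a-1}$. By \eqref{eq:rec}, $\sigma\cup\{a\}$ is then a facet of $B^{2i-2,i-1}_a$. It does not have the label $a-1$, so it is not in $-B^{2i-2,i-2}_a$ by Lemma \ref{lem:labels}(1). Lemma \ref{lem:boundary} now places it in $\partial B^{2i-1,i-1}_{a+1}$. By the definition of the spheres, $F$ is a facet of $\Delta^{2i-1}_{a+2}$.

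The set $F$ has neither the label $a+1$ nor any label larger than $a+2$. By Lemma \ref{lem:labels}(2), it is not a facet of $\pm B^{2i-1,i-1}_p$ for any $p\geq a+2$. Thus $F$ is never removed, and it is a facet of $\Delta^{2i-1}_n$ outside $B^{2i-1,i-1}_n$. The claim follows from \eqref{eq:odd}.
\end{proof}

\begin{corollary}\label{cor:paths}
Let $1\leq i\leq m-1$, $L\geq1$, and $s\geq d+2iL$. Then $\partial B^{d-1,i}_s$ contains a $(d-2)$-dimensional complex $\tau*P_1*\cdots*P_i$ with all vertices in $\{1,\ldots,s-1\}$, where $\tau$ is a simplex and each $P_j$ is a path with $L$ edges.
\end{corollary}

\begin{proof}
Let $P_1:=(1,2,\ldots,L+1)$. For $2\leq j\leq i$, let
\[
P_j:=(w_j,w_j+2,\ldots,w_j+2L),\qquad w_j:=(j-1)(2L+2)+1.
\]
Put $p:=s-d+2i$, so that $i(2L+2)\leq p\leq s-2$. Every facet of $J:=P_1*\cdots*P_i$ is $i$-admissible, and its maximum is less than $p$. Hence $J\subseteq B^{2i-1,i}_p$ by Lemma \ref{lem:admissible}.

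Let $\tau:=\{p+1,\ldots,s-1\}$, a set of $d-1-2i$ vertices. Applying \eqref{eq:rec} once for each of them gives $\tau*J\subseteq B^{d-2,i}_{s-1}$. No facet of $\tau*J$ has the label $p$. By Lemma \ref{lem:labels}(1), every facet of $-B^{d-2,i-1}_{s-1}$ does have it, because
\[
(s-1)-(d-2)+2(i-1)=p-1.
\]
Lemma \ref{lem:boundary} therefore shows that $\tau*J\subseteq\partial B^{d-1,i}_s$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:tech}}\label{sec:complete}

Fix $n_1\geq\cdots\geq n_m\geq n_{m+1}=d$. For $d\leq s<n_1$, put
\[
i(s):=k-1,\qquad\text{where } n_{k+1}\leq s<n_k.
\]
The function $i(s)$ is nonincreasing and takes values in $\{0,\ldots,m-1\}$. Moreover, $i(s)\geq k-1$ if and only if $s<n_k$. We also set $i(d-1):=m-1$.

Let $\Sigma_d:=\partial\C^*_d$. For $d\leq s<n_1$, let $\Sigma_{s+1}$ be obtained from $\Sigma_s$ by symmetric coning at $B^{d-1,i(s)}_s$, with new vertex $v=s+1$. When $n_1=n_m$, this is the construction of $\Delta^{d-1}_{n_1}$. The next lemma shows that the definition makes sense in general.

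\begin{lemma}\label{lem:defined}
For $d\leq s\leq n_1$, the complex $\Sigma_s$ is a well-defined cs PL sphere in $\partial\C^*_s$, and it contains $B^{d-1,j}_s$ for all $j\leq i(s-1)$.
\end{lemma}

\begin{proof}
For $s=d$, all the balls in question are subcomplexes of $\partial\C^*_d$. Assume the statement for some $s<n_1$. Since $i(s)\leq i(s-1)$, the ball $B:=B^{d-1,i(s)}_s$ lies in $\Sigma_s$. It shares no facet with $-B$ by Theorem \ref{thm:NZ}(1). So $\Sigma_{s+1}$ is a cs PL sphere in $\partial\C^*_{s+1}$.

Let $j\leq i(s)$. By Theorem \ref{thm:NZ}(2), both $B^{d-2,j}_s$ and $B^{d-2,j-1}_s$ lie in $\partial B$. Hence $\Sigma_{s+1}$ contains
\[
\bigl(B^{d-2,j}_s*\{s+1\}\bigr)\cup\bigl((-B^{d-2,j-1}_s)*\{-s-1\}\bigr)=B^{d-1,j}_{s+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Take $\Sigma:=\Sigma_{n_1}$. By Lemma \ref{lem:coning} and \eqref{eq:hB}, the step from $\Sigma_s$ to $\Sigma_{s+1}$ increases $g_k$ by $2\eta_{k-1}(s)$ if $s<n_k$, and does not change $g_k$ otherwise. Summing over $s$ and using \eqref{eq:gamma} gives part 1.

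For part 2, we have $i(s)=k-1$. Let $\tau*J\subseteq\partial B^{d-1,k-1}_s$ be the complex of Corollary \ref{cor:paths}. Then
\[
R_s:=(\tau\cup\{s+1\})*J
\]
is a $(k-1,L)$-grid in $\Sigma_{s+1}$. Each of its facets consists of positive vertices, has largest vertex $s+1$, and does not have the label $s$. A facet removed at a later step belongs to $\pm B^{d-1,i(p)}_p$ for some $p\geq s+1$. Since $2i(p)\leq d-2$, Lemma \ref{lem:labels}(2) shows that such a facet has both labels $p$ and $p-1$. It is therefore not a facet of $R_s$, and so $R_s\subseteq\Sigma$.

Finally, if $n_1=n_2$, then $i(n_1-1)\geq1$, and part 3 follows from Lemma \ref{lem:defined}.
\end{proof}

This completes the proofs of Theorem \ref{thm:main}, Corollary \ref{cor:density}, and Theorem \ref{thm:edges}.

\section{Concluding remarks and open problems}

\subsection{The undecided vectors}

For $d\geq6$, Theorem \ref{thm:main} leaves open two kinds of vectors. In the first kind, $g_m$ is bounded in terms of $d$. Deciding these would include deciding whether Stanley's inequality $g_m\geq c_m$ holds for all cs spheres. Our construction does not address this, since it never lowers a $g$-number.

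In the second kind, two consecutive roots are close. Here central symmetry does impose more than parity, and the $M$-sequence condition is not sufficient. Indeed, by Theorem \ref{thm:edges} the largest value of $g_2$ for a cs sphere with $2n$ vertices is $\gamma_2(n)=g_1^{\langle1\rangle}-n$. The spheres of Theorem \ref{thm:tech} suggest a higher analog of this bound.

\begin{question}
Let $\Delta$ be a cs simplicial $(d-1)$-sphere, let $2\leq k<m$, and let $n\geq d$. Does $g_k(\Delta)\leq\gamma_k(n)$ imply $g_{k+1}(\Delta)\leq\gamma_{k+1}(n)$?
\end{question}

By Theorem \ref{thm:tech}(1), such a bound would be sharp for every $n$.

\subsection{Centrally symmetric polytopes}

The proof of Corollary \ref{cor:density} shows that the rescaled $g$-vectors of cs spheres fill the region $\Omega$ in the limit, while those of cs polytopes avoid an open part of it.

\begin{question}
For $d\geq 6$, which points of $\Omega$ are limits of rescaled $g$-vectors of cs simplicial $d$-polytopes whose number of vertices tends to infinity?
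\end{question}

\end{document}
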